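\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\Mgnb}{\overline{\mathcal{M}}_{g,n}}
\newcommand{\Mbar}[2]{\overline{\mathcal{M}}_{#1,#2}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\rt}{\mathrm{rt}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf{1}}

\title{Strata of $k$-differentials and the pseudo-effective cones of moduli space}
\author{Claude}
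\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $g\geq2$ and $k\geq2$ we show that every irreducible stratum of $k$-differentials with at least three zeros and poles, whose orders have no factor in common with $k$, is rigid and extremal in the pseudo-effective cone of $\Mgnb$. For $k\geq4$ the same holds for every component of such a stratum when it is reducible, except possibly the even non-hyperelliptic one. We also show that the projections of strata studied by Mullane are extremal in the pseudo-effective cone, and that rigidity fails without the coprimality assumption.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A subvariety of a projective variety is \emph{rigid} if it is the only effective real cycle in its numerical class. The effective classes of codimension $j$ form a cone $\mathrm{Eff}^j$, whose closure is the pseudo-effective cone $\overline{\mathrm{Eff}}{}^j$. On $\Mgnb$ one would like to know which of the natural geometric loci are rigid and span extremal rays of these cones. We study this question for the strata of $k$-canonical divisors
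\[
\PPP^k(\mu)=\{[C,p_1,\dots,p_n]\in\MM_{g,n}\mid m_1p_1+\dots+m_np_n\sim kK_C\},
\]
where $\mu=(m_1,\dots,m_n)$ is a vector of integers with sum $k(2g-2)$.

In genus one, Chen and Coskun \cite{CC} showed that these loci are rigid and extremal divisors when $n\geq3$ and the $m_i$ are coprime. Hyperelliptic loci in genus two were treated in \cite{CT,Bl}, and \cite{Choi} contains recent results on extremal cycles in the boundary. For all $g\geq2$, Mullane proved that the stratum $\PPP^k(d_1,d_2,d_3,k^{2g-3})$ and its images under the morphisms forgetting the last $j\leq g-1$ points are rigid and extremal in $\mathrm{Eff}^{g-j}$. This was done for $k=1$ in \cite{M1,M2} and for $k\geq2$ in \cite{M3}. The theorem of \cite{M3} assumes that the stratum is irreducible, and that some $d_i=k$ if $g=2$ and $j=0$. Its proof starts from a covering curve of a divisor and adds one marked point at a time. It depends on the special form of the signature, and in higher codimension it concerns only the effective cone.

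We treat arbitrary signatures and the pseudo-effective cone. Call an irreducible subvariety $Z$ \emph{strongly rigid} if integration over $Z$ is the only closed positive current numerically equivalent to $Z$. A strongly rigid subvariety is rigid and spans an extremal ray of the pseudo-effective cone (Lemma~\ref{lem:strong}).

\begin{thm}\label{thm:main}
Let $g\geq2$, $k\geq2$ and $n\geq3$. Let $\mu=(m_1,\dots,m_n)$ have non-zero entries with sum $k(2g-2)$ and $\gcd(k,m_1,\dots,m_n)=1$.
\begin{enumerate}
\item If $\PPP^k(\mu)$ is irreducible, then its closure is strongly rigid. In particular it is rigid and extremal in $\overline{\mathrm{Eff}}{}^g(\Mgnb)$.
\item If $k\geq3$ and $\mu\neq(2g-2,2g-2,2g-2)$, then the closure of every component of $\PPP^k(\mu)$ is strongly rigid, except possibly that of the even non-hyperelliptic component, which exists only when $k$ is odd and all $m_i$ are even.
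\end{enumerate}
\end{thm}

Parity refers to the theta characteristic $\sum\frac{m_i}{2}p_i-\frac{k-1}{2}K_C$. The signature excluded in (2) occurs only for $k=3$. The components of all strata have been classified by Apisa and Aygun \cite{AA}, and their result (Theorem~\ref{thm:AA} below) gives the following.

\begin{cor}
For $g\geq2$, the closure of a stratum of quadratic differentials with at least three zeros and poles, one of them of odd order, is strongly rigid, provided the signature is not a permutation of $(a,a,b)$, $(a,a,b,b)$, $(6,3,-1)$ or $(3,3,3,-1)$. For every $g\geq2$, $n\geq3$ and $k\geq2$, the strata of $k$-differentials span infinitely many rigid extremal rays of $\overline{\mathrm{Eff}}{}^g(\Mgnb)$.
\end{cor}

The rays are distinct by rigidity. In codimension $g$ the cycles of \cite{M3} require $n\geq2g$. We also strengthen the result on projections. Let $\varphi_j$ forget the last $j$ points.

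\begin{thm}\label{thm:proj}
Let $g\geq2$, $k\geq2$ and $s\geq3$. Let $d_1,\dots,d_s$ be non-zero integers with sum $k$ and $\gcd(d_1,\dots,d_s)=1$, at most one of which equals $k$. For $0\leq j\leq g-1$ the image $\varphi_j(\overline{\PPP}{}^k(d_1,\dots,d_s,k^{2g-3}))$ is irreducible of codimension $g-j$ and strongly rigid.
\end{thm}

For $s=3$ these are the cycles of \cite{M3}, now without the restriction in genus two. One might hope that every component of every stratum is rigid and extremal. This is false, so the coprimality assumption in Theorem~\ref{thm:main} cannot be dropped.

\begin{thm}\label{thm:false}
Let $k$ and $\mu$ be as in Theorem~\ref{thm:main}, with some $m_i$ odd. For all sufficiently large primes $p$, the closure of the primitive component of $\PPP^{pk}(p\mu)$ is not rigid.
\end{thm}

Among coprime signatures with $k\geq2$, we do not decide the case $n=2$, the even non-hyperelliptic components, the reducible quadratic strata, or the cubic signature excluded above.

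Our method is to regard the stratum as the zero locus of an Abel--Jacobi section, and hence as a union of leaves of the isoholonomic foliation of Veech \cite{Ve}. Its class is annihilated by $\lambda_g\theta$, where $\theta$ is the pullback of the theta class. A pointwise argument shows that any closed positive current in this class is tangent to the foliation, up to a part annihilated by $\lambda_g$. We determine the currents tangent to the foliation and then separate them by intersection numbers on the space of curves with rational tails.

Several ideas are borrowed. We use the Betti map as in \cite{ACZ}. Keel and Sadun \cite{KS} exploited the pointwise vanishing of the top Chern form of the Hodge bundle. Lemma~\ref{lem:fixed} is a foliated form of the theorem of the fixed part, in the spirit of Filip \cite{Fi}. Following leaves into the Deligne--Mumford boundary is a technique used for isoperiodic foliations in \cite{CDF}. The boundary component that drives the proof of Theorem~\ref{thm:proj} is the one used by Mullane \cite{M1,M3}.

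\section{Preliminaries}

We regard $X=\Mgnb$ as a compact complex orbifold. Let $X^\circ\subset X^{\rt}\subset X^{\ct}$ be the loci of smooth curves, curves with rational tails and curves of compact type. Fix an ample class $H$ and a K\"ahler form $\omega$ in it, and set $d=2g-3+n$.

\subsection{The Abel--Jacobi section}\label{sec:AJ}
In this subsection $g\geq1$, $k\geq1$, and $\mu$ is any integer vector with sum $k(2g-2)$. We call $m_i$ the \emph{weight} of $p_i$. On a curve of compact type there are unique weights on the branches of the nodes such that the two weights at a node sum to $-2k$ and the weights $m_q$ on each component $C$ sum to $k(2g(C)-2)$. The bundles $\OO_C(\sum m_qq-kK_C)$ define a section $\sigma$ of the universal Jacobian over $X^{\ct}$.

Locally write $\sigma=b_1+\tau b_2$, where $\tau$ is the period matrix and $b=(b_1,b_2)$ takes values in $\RR^{2g}$. The \emph{Betti map} $b$ is real analytic with complex analytic fibres. It records the unitary monodromy of the line bundle $\sigma$. Let $U$ be the span of the $g$ entries $\upsilon_i$ of the $(1,0)$-form $db_1+\tau\,db_2$, and let $Y=\operatorname{Im}\tau$. The \emph{Betti form}
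\[
\beta=\tfrac{\sqrt{-1}}2\sum (Y^{-1})_{ij}\,\upsilon_i\wedge\overline{\upsilon}_j
\]
is closed and semipositive on $X^{\ct}$. It is the curvature of the pullback of the symmetric theta bundle, trivialised along the zero section. This $\QQ$-line bundle extends algebraically to $X$, and its metric has a potential of at most logarithmic growth along $\Delta_0$ \cite[Theorem 1.1]{BHJ}. After twisting by a multiple of $\Delta_0$ we obtain a divisor class $\theta$ on $X$, a smooth form $\beta_0$ representing it, and a smooth function $u_0$ on $X^{\ct}$ with
\begin{equation}\label{eq:potential}
\beta=\beta_0+dd^cu_0,\qquad u_0\to-\infty\text{ along }\Delta_0.
\end{equation}
Put $\Theta=\theta^g/g!$. On $X^{\ct}$ the pullback of the zero section has class $\Theta$ \cite{Ha}. Torsion sections are rationally homologous to the zero section, so a torsion multisection of degree $r$ pulls back to $r\Theta$.

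Call a component $C$ \emph{holomorphic} if all $m_q/k$ are non-negative integers and $\sum(m_q/k)q\sim K_C$. On a smooth curve let $\phi$ be a local $k$th root of a flat section of the unitary flat bundle $\OO_C(kK_C-\sum m_ip_i)$. It is a multivalued one-form of order $m_i/k$ at $p_i$, defined up to constant factors.

\begin{lem}\label{lem:U}
At a point of $X^\circ$, with cotangent space $H^0(2K_C+\sum p_i)$, we have
\[
U=\{\phi\, d(v/\phi)\mid v\in H^0(K_C)\}.
\]
If $C$ is holomorphic, then $\dim U=g-1$. Otherwise $\dim U=g$ and
\[
U_0:=U\cap H^0(2K_C)\cong H^0\Big(K_C-\sum_{m_i\neq0}p_i\Big).
\]
\end{lem}

\begin{proof}
Near an unmarked point choose a coordinate with $\phi=dz$, and reglue a disc by $z\mapsto z+\epsilon\xi(z)$. Such deformations span the tangent space. In the frames $\phi^{-k}$, the bundle $\sigma$ differs from the bundle with unchanged monodromy by the transition function $(1+\epsilon\xi')^{\pm k}$. The resulting class in $H^1(\OO_C)$ pairs with $v=f\,dz$ to give $\pm k\oint\xi'f\,dz=\mp k\oint\xi f'\,dz$. Thus $U$ consists of the differentials $f'dz^2=\phi\,d(v/\phi)$. Such a differential vanishes exactly when $v$ is a constant multiple of $\phi$, and its polar coefficient at $p_i$ is $-(m_i/k)v(p_i)$.
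\end{proof}

Let $X^{\reg}\subset X^{\ct}$ be the open locus of curves with no holomorphic component. By the lemma, $b$ is a submersion on every boundary stratum of $X^{\reg}$. Its fibres define a foliation $\FF$ of $X^{\reg}$ by complex manifolds of dimension $d$, transverse to the boundary strata. If $g\geq2$ and at least three weights are non-zero, then $\dim U_0\leq g-2$ on $X^\circ\cap X^{\reg}$.

For $v\in H^0(K_C)$ put $V_v=v\cdot H^0(K_C)$. The multiplication map $\PP H^0(K_C)\times\PP H^0(K_C)\to\PP H^0(2K_C)$ is finite, and counting dimensions gives the following.

\begin{lem}\label{lem:hopf}
The products of two non-zero subspaces $A_1,A_2\subset H^0(K_C)$ span a space of dimension at least $\dim A_1+\dim A_2-1$. A subspace of $H^0(2K_C)$ of dimension at most $g-1$ meets $V_v$ trivially for general $v$.
\end{lem}

\subsection{Components of the strata}\label{sec:comp}
A component is \emph{primitive} if its differentials are not powers of differentials of lower order. It is \emph{hyperelliptic} if its curves are hyperelliptic and its divisors are invariant under the involution. We need the following part of \cite[Theorem 1.1]{AA}, which builds on \cite{CG} and on earlier work for $k\leq2$.

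\begin{thm}[Apisa--Aygun]\label{thm:AA}
Let $g\geq2$, $k\geq2$, $n\geq3$ and $m_i\neq0$. Up to order, exclude $(2,1,1)$, $(1,1,1,1)$, $(6,3,-1)$, $(3,3,3,-1)$, $(6,3,3)$ and $(3,3,3,3)$ for $k=2$, and $(2,2,2)$ and $(4,4,4)$ for $k=3$. Then $\PPP^k(\mu)$ has two primitive non-hyperelliptic components if $k$ is odd and all $m_i$ are even, and one otherwise.
\end{thm}

Now let $g,k,\mu$ be as in Theorem~\ref{thm:main}. At least two weights are not divisible by $k$, so $X^\circ\subset X^{\reg}$. Let $Z_N$ be the closure of the locus in $X^\circ$ where $\sigma$ has exact order $N$. This locus is the primitive part of $\PPP^{Nk}(N\mu)$ and is smooth of dimension $d$. In particular $Z_1=\overline{\PPP}{}^k(\mu)$.

By a dimension count, the marked points of a hyperelliptic component are either a conjugate pair and a Weierstrass point, or two conjugate pairs. In both cases $\sigma=0$. Hence for $N\geq2$ the locus $Z_N$ is irreducible, unless $Nk$ is odd and all $m_i$ are even, in which case it has two components.

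Strata of holomorphic one-forms have codimension $g-1$. So the curves in $X^{\rt}\setminus X^{\reg}$ with $e$ nodes form a locus of dimension $d+1-e$. Let $E_1,E_2,\dots$ be the closures of the finitely many components with $e=1$. Each $E_i$ lies in a divisor $\Delta_{0:I}$, where $I$ contains all points whose weight is not a positive multiple of $k$. At all other points of $X^{\rt}$ the section $\sigma$ is transverse to the torsion sections on each stratum. Therefore
\begin{equation}\label{eq:DR}
\Theta=Z_1+E\quad\text{on }X^{\rt},\qquad E=\sum e_iE_i,\quad e_i>0.
\end{equation}
The components of $\Mbar{0}{n+1}\times\overline{\PPP}{}^1(2g-2)$ all occur in $E$ with the same multiplicity $2g-1$ \cite[Theorem 1.2]{HS}.

\subsection{Positive currents}
Positive means strongly positive. Thus a positive current is an integral of complex tangent planes against a measure on a Grassmann bundle. Two closed currents are \emph{numerically equivalent}, written $\equiv$, if they pair equally with all algebraic classes.

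We use the following standard facts \cite[Chapter III]{Dem}. A closed positive current of finite mass on a Zariski open set extends by zero to a closed current. Hence $\one_AT$ is closed for every closed positive $T$ and constructible $A$. If $A$ is smooth, then $\one_AT$ is tangent to $A$. If $\dim A$ is at most the dimension of $T$, then $\one_AT$ is an effective cycle.

\begin{lem}\label{lem:strong}
A strongly rigid subvariety is rigid and extremal in the pseudo-effective cone. An irreducible subvariety $Z$ is strongly rigid if every closed positive current $T\equiv Z$ has positive mass on $Z$.
\end{lem}

\begin{proof}
Effective cycles of bounded degree have bounded mass, so every pseudo-effective class contains a closed positive current. If $Z$ is strongly rigid and is a sum of two pseudo-effective classes, the corresponding currents add up to $[Z]$. They are therefore multiples of $[Z]$.

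For the second statement write $T=c[Z]+T'$, where $T'$ has no mass on $Z$. Comparing degrees gives $c\leq1$. If $c<1$, then $T'/(1-c)$ contradicts the hypothesis. So $c=1$ and $T'=0$.
\end{proof}

Fix a smooth convex function $\chi$ with $\chi(x)=0$ for $x\leq-1$ and $\chi(x)=x$ for $x\geq1$.

\begin{lem}\label{lem:mass}
Let $D$ be a union of boundary divisors, and let $R$ be a closed positive current of bidimension $(r,r)$ and finite mass on $X\setminus D$. Let $u$ be smooth on $X\setminus D$, with $u\to-\infty$ along $D$ and $a\omega+dd^cu\geq0$ for some $a>0$. Then
\[
\int R\wedge(a\omega+dd^cu)^r\leq\int R\wedge(a\omega)^r.
\]
\end{lem}

\begin{proof}
The function $\chi(u+M)$ has compact support and $a\omega+dd^c\chi(u+M)\geq0$. With it in place of $u$, equality holds by Stokes' theorem. Let $M\to\infty$ and apply Fatou's lemma.
\end{proof}

In particular $\beta^g$ has finite mass, by \eqref{eq:potential}.

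The normalisation of a boundary divisor $\Delta$ has a tubular neighbourhood immersed in $X$. On it choose a function $\ell\leq-1$, equal to $-1$ outside a compact set, such that $\ell-\log|t|^2$ is smooth for a local equation $t$ of the divisor. Compactly supported functions and forms on this neighbourhood are transferred to $X$ by summing over branches.

Let $u$ be the sum of the functions $-\log(-\ell)$ over the components of $D$. For large $a$, the form $\omega_P=a\omega+dd^cu$ is a metric of Poincar\'e type on $X\setminus D$. Every closed positive current on $X$ has finite mass on $X\setminus D$ for $\omega_P$, by Lemma~\ref{lem:mass}. Since $du$ is bounded for $\omega_P$, there are compactly supported cutoff functions $\rho_M\to1$ on $X\setminus D$ with $|d\rho_M|_{\omega_P}=O(1/M)$.

\subsection{Hodge classes}
Put $\Lambda=\lambda_g\lambda_{g-1}$. The class $\lambda_g$ vanishes on the normalisation of $\Delta_0$, and $\Lambda$ vanishes on the normalisation of $X\setminus X^{\rt}$ \cite{Fa}. By \cite[Proposition 8.2.7]{De} they vanish on these closed sets themselves. So $\lambda_g$ and $\Lambda$ are represented by smooth forms with compact support in $X^{\ct}$ and $X^{\rt}$ respectively.

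Let $c_r$ be the Chern forms of the Hodge metric on $X^{\ct}$. Write $|\alpha|^2=(\sqrt{-1})^{r^2}\alpha\wedge\overline\alpha$ for an $(r,0)$-form $\alpha$. In an orthonormal basis $w_i$ of $H^0(K_C)$, the curvature matrix is a multiple of $\big(\sum_l(w_iw_l)\wedge\overline{(w_jw_l)}\big)_{ij}$, where the products are regarded as covectors through the period map. Expanding its principal minors gives the standard formula
\begin{equation}\label{eq:chern}
c_r=\text{(positive constant)}\cdot\text{average of }|vw_1\wedge\dots\wedge vw_r|^2,
\end{equation}
the average being over unit vectors $v$ and orthonormal $r$-tuples $(w_i)$.

\begin{lem}\label{lem:hodge}
For a closed positive current $T$ and a smooth closed form $\xi$ on $X$,
\[
\int_{X^{\ct}}T\wedge c_g\wedge\xi=T\cdot\lambda_g\cdot\xi,\qquad
\int_{X^{\ct}}T\wedge c_g\wedge c_{g-1}\wedge\xi=T\cdot\Lambda\cdot\xi.
\]
The pullback of the Siegel metric is bounded by a multiple of the metric $\omega_P$ for $D=\Delta_0$.
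\end{lem}

\begin{proof}
We check that the Hodge metric is good in the sense of Mumford \cite{Mum}. In a local frame its matrix is $Y=\sum y_ea_ea_e^{T}+Y_0$. Here $y_e=-\frac1{2\pi}\log|t_e|$ for the smoothing parameters $t_e$ of the non-separating nodes, the $a_e$ are integer vectors, and $Y_0$ is pluriharmonic. After rescaling the $t_e$ we may assume that $Y_0$ is positive definite.

The determinant of $Y$ is a combination, with positive coefficients, of the monomials $\prod_{e\in I}y_e$ for which $(a_e)_{e\in I}$ is linearly independent. Only these monomials occur in $\operatorname{adj}(Y)$ and in $y_e\operatorname{adj}(Y)a_e$. So $Y^{-1}$ and $y_eY^{-1}a_e$ are bounded. Hence the connection form $Y^{-1}\partial Y$, its differential and the Siegel metric are bounded for $\omega_P$.

By the transgression formula, $c_g$ differs from a compactly supported representative of $\lambda_g$ by $d\eta$, with $\eta$ and $d\eta$ bounded for $\omega_P$. Now
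\[
\int\rho_M\,T\wedge d\eta\wedge\xi=-\int T\wedge d\rho_M\wedge\eta\wedge\xi=O(1/M).
\]
The same argument applies to $c_g\wedge c_{g-1}$.
\end{proof}

\section{Currents in the class of a stratum}

Except in Lemma~\ref{lem:reach}, $g,k,\mu$ are as in Theorem~\ref{thm:main}. Call a closed positive current $S$ of bidegree $(g,g)$ on $X$ \emph{foliated} if it is carried by $X^\circ\cap X^{\reg}$ and $S\wedge\beta=0$. In a flow box of $\FF$, also at a boundary point of $X^{\reg}$, such a current has the form $\int[b^{-1}(c)]\,d\nu(c)$, where the transverse measure $\nu$ is holonomy invariant \cite{Su}. The restriction of $S$ to a Borel union of leaves is again foliated.

\begin{prop}\label{prop:split}
Let $Z$ be a component of $Z_1$ and let $T\equiv Z$ be closed and positive. Then
\[
\one_{X^{\rt}}T=S+E'+T_0,
\]
where $S$ is foliated, $E'$ is an effective combination of the $E_i$, and $T_0$ is closed and positive with $\lambda_g\cdot T_0=0$.
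\end{prop}

\begin{proof}
Since $\beta$ vanishes on $Z\cap X^{\ct}$, we have $Z\cdot\lambda_g\theta=0$. Put $R=T\wedge c_g\wedge\omega^{d-g-1}$ on $X^{\ct}$. By Lemma~\ref{lem:hodge}, $R$ has finite mass and $\int R\wedge\beta_0=0$. By Lemma~\ref{lem:mass} and \eqref{eq:potential}, $\int R\wedge\beta\leq0$. So $c_g\wedge\beta$ vanishes on almost every tangent plane $P$ of $T$.

The part of $T$ on $X^{\rt}\setminus X^{\reg}$ is an effective combination $E'$ of the $E_i$. Consider next a point of $X^{\rt}\cap X^{\reg}$ with $e$ nodes. There $P$ is tangent to the boundary stratum, and its annihilator $P^\perp$ in the cotangent space of the stratum has dimension $g-e$.

Suppose that $c_g|_P\neq0$. By \eqref{eq:chern}, $V_v\cap P^\perp=0$ for general $v$, and then $(c_g\wedge\beta)|_P=0$ gives
\[
U+V_v\subset P^\perp+V_v.
\]
Some weight on the genus $g$ component is non-zero, so $\dim U_0\leq g-1$. By Lemma~\ref{lem:hopf} the left side has dimension $2g$. Hence $e=0$ and $P^\perp\subset U+V_v$ for general $v$. On $X^\circ$ we have
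\begin{equation}\label{eq:key}
\xi\notin U\quad\Longrightarrow\quad\xi\notin U+V_v\text{ for general }v.
\end{equation}
Indeed $\dim U_0\leq g-2$, so $(U+\CC\xi)\cap H^0(2K_C)$ has dimension at most $g-1$ and Lemma~\ref{lem:hopf} applies. Thus $P^\perp=U$.

Let $S$ be the part of $\one_{X^\circ}T$ made of the planes tangent to $\FF$, and define $T_0$ by the formula in the statement. We have shown that $c_g\wedge T_0=0$. Write $S=h\beta^g$ on $X^\circ$ with $h$ a positive distribution. Since $c_g\wedge S=c_g\wedge T$ is closed there, $dh\wedge c_g\wedge\beta^g=0$. By \eqref{eq:chern} and \eqref{eq:key}, the bundle map $\xi\mapsto\xi\wedge c_g\wedge\beta^g$ on $(1,0)$-forms has kernel exactly $U$. So $dh\wedge\beta^g=0$. Hence $S$ and $T_0$ are closed, and $\lambda_g\cdot T_0=0$ by Lemma~\ref{lem:hodge}.
\end{proof}

To determine the foliated currents we need two lemmas.

\begin{lem}\label{lem:fixed}
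Let $S$ be foliated, and let $W\subset H^1(C,\QQ)$ be a Borel family of subspaces over $X^\circ$ which is locally constant along the leaves. Then $S$-almost everywhere $W=0$ or $W=H^1(C,\QQ)$.
\end{lem}

\begin{proof}
Otherwise, after restricting $S$ to a union of leaves, we may assume that $S\neq0$ and that $\dim W=r$ is constant with $0<r<2g$. Let $\pm w$ generate $\bigwedge^r(W\cap H^1(C,\ZZ))$. Put $F=\|w\|^2$ for the Hodge norm and $G=\log(1+F)$.

Along a geodesic of Siegel space we have $F(t)=\|e^{tA}w\|^2$, where $A$ is the symmetric operator on $H^1(C,\RR)$ given by the tangent vector. So at $t=0$,
\[
|G'|\leq2r\|A\|,\qquad F'^2\leq FF'',\qquad G''\geq\frac{4\|Aw\|^2}{(1+F)^2}.
\]
Thus $G$ is plurisubharmonic along the leaves. Its leafwise gradient is bounded for the Poincar\'e metric $\omega_P$ of $X^\circ$. Using a partition of unity and Stokes' theorem on each plaque, with all derivatives taken along the leaves, we obtain
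\[
\int\rho_M\,S\wedge dd^cG\wedge\omega_P^{d-1}=-\int S\wedge d\rho_M\wedge d^cG\wedge\omega_P^{d-1}=O(1/M).
\]
Therefore $dd^cG=0$ almost everywhere. At such a point $Aw=0$, and so $A$ preserves $W_\RR$, for the operator $A$ of every vector $\xi$ tangent to $\FF$.

Identify $H^0(K_C)$ with $H^1(C,\RR)$ by taking real parts. The variational formula for the period matrix says that $\langle Av,v'\rangle$ is a fixed non-zero multiple of $\operatorname{Re}\langle\xi,vv'\rangle$. Hence $vv'\in U_0$ for all $v\in W_\RR$ and $v'\in W_\RR^\perp$. The complex spans of these two spaces are non-zero, and their dimensions add up to at least $g$. Lemma~\ref{lem:hopf} gives $\dim U_0\geq g-1$, a contradiction.
\end{proof}

Call a point \emph{generic} if its $2g$ Betti coordinates and $1$ are linearly independent over $\QQ$. Generic points lie in $X^{\reg}$. Call a foliated current generic if it is carried by generic points.

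\begin{lem}\label{lem:reach}
Let $g,k,\mu$ be as in \S\ref{sec:AJ}, with at least two non-zero weights. The support of a non-zero generic foliated current $S$ contains a point of $X^{\reg}$ whose curve has a component of genus one.
\end{lem}

\begin{proof}
We use induction on $g$, the case $g=1$ being trivial. Let $g\geq2$, and let $\kappa$ be the pullback of a K\"ahler form in the ample class $\kappa_1$ of $\overline{\MM}_g$.

\emph{Step 1: $S\cdot\lambda_g\kappa^{g-1}H^{n-2}>0$.} Suppose that $\dim U_0\leq g-2$ at a point of a leaf. Then $V_v$ injects into the cotangent space of the leaf for general $v$, and the image of $H^0(2K_C)$ has dimension at least $2g-1$. So $c_g\wedge\kappa^{g-1}\wedge\omega^{n-2}$ is positive on the leaf at that point.

The only other possibility is $\dim U_0=g-1$. In that case exactly two weights $m_1,m_2$ are non-zero, and $p_1,p_2$ are conjugate points of a hyperelliptic curve. Suppose this holds on an open subset of a leaf, and forget the points of weight zero. This subset then has dimension $2g-1$, and its image in $\MM_g$ has dimension $2g-2$. So $\sigma$ stays constant as the conjugate pair moves on a fixed curve. This forces $m_1=m_2$ and $\sigma=0$, so the leaf is not generic. Lemma~\ref{lem:hodge} now gives the claim.

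\emph{Step 2: $\supp S$ meets $X^{\reg}\cap\Delta$ for some $\Delta=\Delta_{i:I}$ with $0<i<g$.} The class $\kappa_1^{g-1}$ vanishes in the Chow ring of $\MM_g$ \cite{Lo}. So $\lambda_g\kappa^{g-1}H^{n-2}$ is a sum of classes $\lambda_g\cdot\iota_*\xi$, where $\iota$ is the normalisation of such a divisor $\Delta$. It suffices to show that $S\cdot\lambda_g\cdot\iota_*\xi=0$ if $\supp S$ misses $X^{\reg}\cap\Delta$.

On the tubular neighbourhood, $[\Delta]-dd^c\ell$ is a smooth form, and
\[
\Phi_M=[\Delta]-dd^c\ell+dd^c\chi(\ell+M)
\]
is a Thom form supported in $\{\ell\leq1-M\}$. Locally it satisfies
\begin{equation}\label{eq:thom}
-a\omega\leq\Phi_M\leq a(\omega+e^M|dt|^2)
\end{equation}
with $a$ independent of $M$. Since $\lambda_g$ has a representative with compact support in $X^{\ct}$, it is enough to show that the mass of $S\wedge\Phi_M$ tends to zero locally on $X^{\ct}$.

Take coordinate balls $B'\Subset B\Subset X^{\ct}$. Disintegrate $S|_B=\int S_c\,d\nu(c)$ along $b$, with $\nu$ finite and each $S_c$ of mass one. The product of $S$ with any smooth function of $b$ is closed, so almost every $S_c$ is closed. Almost every $c$ is generic, so $S_c$ is a combination of components of the manifold $b^{-1}(c)\subset X^{\reg}$. These components lie in $\supp S$ and therefore miss $\Delta$. Hence $S_c\wedge\Phi_M=0$ on $B'$ for $M$ large, depending on $c$.

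It remains to bound the mass of $S_c\wedge\Phi_M$ on $B'$ uniformly. By Lelong's lower bound for volumes, the coefficients in $S_c$ of the components meeting $B'$ are uniformly bounded. The sets $B'\cap\{b=c\}$ and $B'\cap\{b=c,\ t=t_0\}$ are fibres of bounded subanalytic maps. Those of the expected dimension therefore have uniformly bounded volume \cite{Hardt}. Integrating over $|t_0|^2=O(e^{-M})$ and using \eqref{eq:thom} gives the required bound. Dominated convergence completes this step.

\emph{Step 3: induction.} By transversality, the transverse measure of $S$ defines a non-zero current $S_\Delta$ on the regular part of the open stratum of $\Delta$. It is carried by generic points and its support lies in $\supp S$. There it is the limit of $S\wedge\Phi_M$. The currents $S\wedge(\Phi_M+a\omega)$ are positive for large $a$ and have constant mass, so $S_\Delta$ has finite mass.

The stratum is covered by a product $M_1\times M_2$ of moduli spaces of lower positive genus, and its foliation is the product foliation. One factor, say $M_1$, has two non-zero weights. Indeed, either one side carries two marked points of non-zero weight, or each side carries one and one of the two weights at the node is non-zero.

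Choose a relatively compact flow box in $M_2$ over which $S_\Delta$ is non-zero, and integrate the transverse measure over its transversal. This gives a non-zero generic foliated current on $M_1$, of finite mass by Fubini's theorem. By induction its support contains a regular point with a component of genus one. Gluing on a suitable point of the closed flow box gives the required point of $\supp S$.
\end{proof}

\begin{prop}\label{prop:fol}
Every foliated current has the form $a\beta^g+\sum c_V[V]$, where $V$ runs over the components of the loci $Z_N$, $N\geq1$, and $a,c_V\geq0$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:fixed} to the space of rational linear forms that take a rational value on $b$, identified with a subspace of $H^1(C,\QQ)$ by Poincar\'e duality. It shows that almost every point is torsion or generic. The part of the current on $\bigcup Z_N$ is a sum of cycles. So it remains to show that a generic foliated current $S$ is a multiple of $\beta^g$.

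For $p\in X^{\reg}$ let $W_p$ be the space of rational vectors $w$ such that $\partial_w\nu=0$ near $b(p)$, where $\nu$ is the transverse measure of $S$ at $p$. Holonomy is the identity in Betti coordinates, so $W$ is locally constant along leaves. Moreover $W_{p'}\supset W_p$ for $p'$ near $p$.

We claim that $W_p\neq0$ if the curve has a component of genus one. Let $q_1,\dots,q_s$ be the special points of this component. Their weights have sum zero and are not all zero; let $r$ be their greatest common divisor. The stratum of $p$ is covered by $\MM_{1,s}\times M'$. Fix a flow box in $M'$ with transversal $\mathsf T$, and pass to the cover of $\MM_{1,s}$ on which the homology is marked. Let $(x,y)\in\RR^2/\ZZ^2$ be the Betti coordinates of $\sum(m_{q_i}/r)q_i$.

For $(x,y)\neq0$, the fibre of this map is the product of the upper half plane with a translate of a connected torus, from which diagonals of real codimension two are removed. It is non-empty and connected. Thus the transverse measure descends to a locally finite measure on $(\RR^2/\ZZ^2\setminus0)\times\mathsf T$. It is invariant under $\mathrm{SL}_2(\ZZ)$, and in particular under $(x,y)\mapsto(x+y,y)$. Since $y$ is irrational almost everywhere, the conditional measures on the $x$-circles are Lebesgue measures. So the measure is invariant under translation in $x$, which proves the claim.

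The restriction of $S$ to $\{W=0\}$ is generic and foliated, and its support misses the open set $\{W\neq0\}$. By the claim and Lemma~\ref{lem:reach} it is zero. By Lemma~\ref{lem:fixed}, $S$ is then carried by the open set $O\subset X^\circ$ on which $W=H^1(C,\QQ)$. This set is a union of leaves, and on it $S=h\beta^g$ with $h$ locally constant.

Any two non-empty open unions of leaves meet. Indeed $b$ is open, so each of them meets $Z_N$ when $N$ is a large power of two, and then $Z_N\cap X^\circ$ is a single leaf by \S\ref{sec:comp}. Hence $h$ is constant and $S=h\one_O\beta^g$.

Finally suppose that $S\neq0$ and $\one_{X^\circ\setminus O}\beta^g\neq0$. The latter current is also generic and foliated. By what we have proved, it is a positive multiple of $\beta^g$ on a non-empty open union of leaves. That set must meet $O$, where the current vanishes. This contradiction shows that $S=h\beta^g$.
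\end{proof}

\section{Rigidity and extremality of strata}

We keep the assumptions of Theorem~\ref{thm:main} and label the points so that $k\nmid m_1$ and $k\nmid m_2$.

In case (2) there is at most one hyperelliptic component $V^h$. Two would require $n\leq4$ and all weights equal, which by coprimality forces $k=2$ or the excluded signature. If $V^h$ exists, then $\mu$ has the form $(a,a,b)$ or $(a,a,b,b)$, and since $k\geq3$ no weight is divisible by $k$. We then let $p_1,p_2$ be a conjugate pair.

Let $\pi\colon X\to\Mbar{g}{2}$ retain $p_1,p_2$, and let $\pi'\colon X\to\Mbar{g}{n-2}$ forget them. For an ample class $H'$ on $\Mbar{g}{n-2}$ define
\[
A=\Lambda\cdot\pi^*\psi_1\cdot H^{n-3},\qquad A'=\Lambda\cdot(\pi'^*H')^{n-2}.
\]

\begin{lem}\label{lem:tests}
We have $A\cdot\Theta>0$, $A'\cdot\Theta>0$ and $A\cdot E_i=0$ for all $i$. If $V^h$ exists in case (2), then $A\cdot V^h>0$ and $A'\cdot V^h=A'\cdot E_i=0$ for all $i$.
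\end{lem}

\begin{proof}
Take a hyperelliptic curve $C$ with general marked points. Let $Q\subset H^0(2K_C)$ be the invariant subspace, which has dimension $2g-1$. By the base point free pencil trick, $Q=V_v+V_{v'}$ for general $v,v'$.

We claim that $U\cap Q=0$. If $v\cdot d\log(v/\phi)$ is invariant and $v\neq0$, then $d\log(v/\phi)$ is anti-invariant. But its residue at $p_1$ is not an integer, while its residue at the conjugate point is an integer. This proves the claim. By \eqref{eq:chern}, $c_g\wedge c_{g-1}\wedge\beta^g$ is therefore a positive multiple of $|\det(U\oplus Q)|^2$ at this point.

The spaces $U\oplus Q$ and $\pi^*T^*\MM_{g,2}$ both have dimension $3g-1$. They differ, because elements of $U$ have poles at $p_3$. So Lemma~\ref{lem:hodge}, applied to $\beta^g$, gives $\Lambda\cdot\pi^*H_2\cdot H^{n-3}\cdot\Theta>0$ for any ample class $H_2$. Since $\psi_1$ is big on $\Mbar{g}{2}$, we can write $\psi_1=H_2+D$ with $H_2$ ample and $D$ effective. Choose an even $N$ with $Z_N\not\subset\pi^{-1}(D)$. On $X^{\rt}$ the class of the irreducible variety $Z_N$ is a positive multiple of $\Theta$, so the contribution of $D$ is non-negative. Thus $A\cdot\Theta>0$.

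Elements of $U$ have arbitrary polar coefficients at $p_1,p_2$. So $U$ and $\pi'^*T^*\MM_{g,n-2}$ span the cotangent space, and $A'\cdot\Theta>0$.

Each $E_i$ maps to $\Delta_{0:\{1,2\}}\subset\Mbar{g}{2}$, where $\psi_1$ vanishes. If $V^h$ exists, all $E_i$ lie in $\Delta_{0:\{1,\dots,n\}}$. Then $\pi'$ has positive dimensional fibres on $V^h$ and on each $E_i$, so $A'$ vanishes on them.

Finally, $Q$ is the cotangent space of the hyperelliptic locus in $\MM_g$, so $\Lambda$ has positive degree on the closure of that locus. Since $\psi_1$ has positive degree on the curve of conjugate pairs of a fixed $C$, we obtain $A\cdot V^h>0$.
\end{proof}

Let $N_\pm=2^{g-1}(2^g\pm1)$ be the numbers of even and odd theta characteristics. Let $h_\pm\geq0$ be the degrees of $\Lambda$ on the even and odd parts of $\overline{\PPP}{}^1(2g-2)\subset\Mbar{g}{1}$. The next computation follows the method of Edidin and Graham \cite{EG}.

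\begin{lem}\label{lem:spin}
We have $h_-/N_->h_+/N_+$.
\end{lem}

\begin{proof}
Work over the moduli space of triples $(C,p,\vartheta)$, with $C$ smooth and $\vartheta$ a theta characteristic. Consider the vector bundle $\mathcal V=H^0(\vartheta(gp)/\vartheta(-gp))$ of rank $2g$, with the quadratic form given by the residue at $p$. It has isotropic subbundles
\[
\mathcal A=H^0(\vartheta(gp)),\qquad \mathcal B=H^0(\vartheta/\vartheta(-gp)),\qquad \mathcal L=H^0(\vartheta((1-g)p)/\vartheta(-gp))
\]
of ranks $g$, $g$ and $1$. The line bundle $\mathcal L\subset\mathcal B$ gives a section $s$ of the quadric bundle $\mathcal Q\subset\PP\mathcal V$. The complex $\mathcal L\to\mathcal V/\mathcal A$ computes the cohomology of $\vartheta((1-g)p)$. So $s^{-1}(\PP\mathcal A)$ is the scheme on which $\vartheta\cong\OO_C((g-1)p)$. It is smooth of codimension $g-1$, by Lemma~\ref{lem:U}.

Let $z$ be the hyperplane class and $\varepsilon=(-1)^{g-h^0(\vartheta)}$. Since $\mathcal A\cap\mathcal B=H^0(\vartheta)$, the class $[\PP\mathcal A]-\varepsilon[\PP\mathcal B]$ restricts to $0$ or $z^{g-1}$ on the fibres of $\mathcal Q$. By the Leray--Hirsch theorem it is a polynomial in $z$ over the cohomology of the base. Pushing forward to $\PP\mathcal V$, where $[\mathcal Q]=2z$, identifies it:
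\[
[\PP\mathcal A]-\varepsilon[\PP\mathcal B]=\tfrac12(q_{\mathcal A}-\varepsilon q_{\mathcal B}),\qquad q_{\mathcal A}=\sum_{i<g}c_i(\mathcal A^\vee)z^{g-1-i},
\]
with $q_{\mathcal B}$ defined in the same way.

The Chern roots of $\mathcal B$ are $x_i=(i+\frac12)\psi$ for $0\leq i\leq g-1$, and $s^*z=-x_{g-1}$. Along $s$ the normal bundle of $\PP\mathcal B$ in $\mathcal Q$ is $(\mathcal B/\mathcal L)^\vee\otimes\mathcal L^\vee$. Hence
\[
s^*[\PP\mathcal B]=\prod_{i<g-1}(-x_{g-1}-x_i),\qquad s^*q_{\mathcal B}=2s^*[\PP\mathcal B]-\prod_{i<g-1}(-x_i),
\]
and therefore
\[
s^*[\PP\mathcal A]=\tfrac12s^*q_{\mathcal A}-\tfrac12(-1)^{h^0(\vartheta)}\prod_{i<g-1}x_i.
\]
By Grothendieck--Riemann--Roch, $s^*q_{\mathcal A}$ is the pullback of a class on $\MM_{g,1}$ which is the same for both parities. So
\[
\frac{h_-}{N_-}-\frac{h_+}{N_+}=\prod_{i=0}^{g-2}\Big(i+\frac12\Big)\int_{\Mbar{g}{1}}\Lambda\psi^{g-1},
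\]
and this integral is positive \cite{Fa}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\approx$ for numerical equivalence after multiplication by $\Lambda$. Classes which agree on $X^{\rt}$ are equivalent in this sense.

We first check that every component of $Z_N$, $N\geq2$, is equivalent to a positive multiple of $\Theta$. This is clear if $Z_N$ is irreducible. Otherwise $Nk$ is odd and all $m_i$ are even. Then $L=\sum\frac{m_i}2p_i-\frac{k-1}2K_C$ is a section of $\Pic^{g-1}$ over $X^{\rt}$ with $2L-K_C=\sigma$. On $Z_N$ it is uniquely the sum of a theta characteristic and a point of order $N$, so $Z_N$ splits into an even and an odd part. Each part is the pullback of a torsion multisection, once a theta characteristic is chosen as origin on a finite cover. So its class is a positive multiple of $\Theta$. Both parts are non-empty by Lemma~\ref{lem:tests}, so they are the two components.

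When $k$ is odd and all $m_i$ are even, the same argument splits \eqref{eq:DR} into
\begin{equation}\label{eq:parity}
r_\pm\Theta\approx Z^\pm+E^\pm,\qquad r_\pm=N_\pm/4^g.
\end{equation}
In the other cases we put $Z^-=Z_1$, $E^-=E$, $r_-=1$ and $Z^+=E^+=0$, $r_+=0$.

Let $Z$ be one of the components in the theorem. Suppose that $T\equiv Z$ is closed and positive with no mass on $Z$. By Lemma~\ref{lem:strong} it suffices to reach a contradiction. Propositions~\ref{prop:split} and~\ref{prop:fol} give
\begin{equation}\label{eq:decomp}
Z\approx a\Theta+\sum_{V\neq Z}c_VV+E',\qquad a,c_V\geq0,
\end{equation}
where $V$ runs over the components of $Z_1$.

We use a third test class $B=\Lambda\psi_1^{n-2}$. On each $E_i$ the point $p_1$ lies on the rational tail. So $B\cdot E_i=0$ unless the tail carries all $n$ points. It follows that $B\cdot E'\geq0$ and that $B\cdot E=(2g-1)(h_++h_-)$, which is positive by Lemma~\ref{lem:spin}. When there are two parities, $B\cdot E^\pm=(2g-1)h_\pm$.

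In case (1), equations \eqref{eq:DR} and \eqref{eq:decomp} give $(1-a)\Theta\approx E+E'$. Pairing with $A$ gives $a=1$, and pairing with $B$ gives a contradiction.

In case (2), Lemma~\ref{lem:tests} shows that $\Theta$, and $V^h$ if it exists, are linearly independent modulo the span of the $E_i$ for the relation $\approx$. So when $r_\pm>0$, the cycle $Z^\pm$ contains a non-hyperelliptic component $V^\pm$. By Theorem~\ref{thm:AA} these are all the non-hyperelliptic components.

Suppose first that $Z=V^h$. The class $A'$ is positive on $\Theta$ and on the $V^\pm$, and it vanishes on $Z$ and $E'$. So $a$ and all $c_V$ vanish. Then $A\cdot V^h=0$, contradicting Lemma~\ref{lem:tests}.

Suppose next that $Z=V^-$. Let $c$ be the coefficient of $V^+$ in \eqref{eq:decomp}, with $c=0$ if there is no $V^+$. Substitute \eqref{eq:parity} into \eqref{eq:decomp}. By linear independence the coefficients of $\Theta$ and $V^h$ cancel, so
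\[
r_-=a+cr_+,\qquad cE^+\approx E^-+E'.
\]
If there is no $V^+$, pairing with $B$ gives a contradiction as before. Otherwise the first relation gives $c\leq N_-/N_+$ and the second gives $ch_+\geq h_-$. This contradicts Lemma~\ref{lem:spin}.
\end{proof}

\section{Rigidity and extremality of projections}

For the projections we construct a class which is positive on the cycle and non-positive on every possible competitor.

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
The signature $\mu=(d_1,\dots,d_s,k^{2g-3})$ satisfies the assumptions of Theorem~\ref{thm:main}. It has an odd entry, it admits no hyperelliptic component, and it is not excluded in Theorem~\ref{thm:AA}. So $Z_1=\overline{\PPP}{}^k(\mu)$ is irreducible.

Put $n=s+2g-3-j$ and $X=\Mgnb$. Let $\varphi=\varphi_j\colon\Mbar{g}{n+j}\to X$ and $Z=\varphi(Z_1)$, and call the forgotten points $q_1,\dots,q_j$. The symbols $Z_1$, $E_i$, $\beta$ and $\Theta$ refer to $\Mbar{g}{n+j}$.

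Let $m=2g-2-j$. Consider the map $f=\sum_{i\leq n}m_ip_i$ from $X^{\rt}$ to the relative Picard variety $\Pic^{km}$ over $\MM_g$, and the locus
\[
W=\{k(K_C-q_1-\dots-q_j)\}\subset\Pic^{km}.
\]
Then $f^{-1}(W)$ is the intersection of $X^{\rt}$ with $Z\cup\bigcup\varphi(E_i)$. Let $\beta'$ and $\theta'$ be the Betti form and theta class of the degree zero section $(2g-2)f-kmK_C$.

Let $I_0=\{i\leq s\mid d_i\neq k\}$, and assume that $1\in I_0$. The weights in $I_0$ sum to $ek$ with $e\in\{0,1\}$. Let $\Delta\subset X$ be the pullback of $\Delta_{0:I_0}\subset\Mbar{g}{I_0}$. The class $-\Delta|_\Delta$ is nef, being the pullback of the sum of the $\psi$ classes at the node.

Let $\rho$ be the map from $X^{\rt}$ to the $m$th fibre power of the universal curve which records the positions of the points of weight $k$, together with $p_1$ if $e=1$. We regard the values of $\rho$ as ordered divisors. On $\Delta$ we have $f\sim k\rho$. Let $h$ be the sum over these $m$ points of the pullbacks of $\psi$ from $\Mbar{g}{1}$. Over a fixed curve $C$, it is the pullback by $\rho$ of an ample class on $C^m$. With $F$ the class of a fibre of $X\to\overline{\MM}_g$, define
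\[
\xi=\Delta\cdot h^{g-1-j}\cdot H^{s-3},\qquad\zeta=F\cdot\theta'^j\cdot\xi.
\]
We will use the following observation twice.
\begin{itemize}
\item[$(*)$] If $G\subset X^{\rt}$ is a closed algebraic subset lying over one curve $C$, and $\rho(G\cap\Delta)$ is empty or has dimension less than $g-1-j$, then $\xi$ vanishes in the cohomology of $G$.
\end{itemize}
Indeed, a general complete intersection of codimension $g-1-j$ in $C^m$ misses $\rho(G\cap\Delta)$.

\emph{Step 1.} Let $T$ be a closed positive current of bidegree $(g-j,g-j)$ with no mass on $f^{-1}(W)$ and with $T\cdot F\theta'^{j+1}H^{n-g-1}=0$. We claim that $T\cdot\zeta=0$.

Represent $F$ by the pullback $\Omega$ of a non-negative top degree form with compact support in $\MM_g$, and put $R=T\wedge\Omega\wedge\beta'^j$. By positivity $R\wedge\beta'=0$. So $R$ is annihilated by every one-form pulled back from $\Pic^{km}$, and its product with any smooth function of $f$ is closed.

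If $u\notin W$, then $\rho(f^{-1}(u)\cap\Delta)$ lies in finitely many non-special linear systems of degree $m$. These have dimension $g-2-j$. By $(*)$, $\xi$ is exact on $f^{-1}(u)$, and hence on the preimage of a neighbourhood of $u$. A partition of unity on $\Pic^{km}\setminus W$ now gives $R\cdot\xi=0$.

\emph{Step 2.} We claim that $\zeta\cdot\varphi_*E_i\leq0$ for all $i$, with strict inequality for some $i$.

On $E_i$ we have $f=k(K_C-q)$, where $q=\sum q_l$. So $\zeta\cdot\varphi_*E_i$ is a positive multiple of $\xi\cdot\varphi_*G$, where $G$ is the possibly empty fibre of $E_i$ over a general $(C,q_1,\dots,q_j)$. Let $E_i\subset\Delta_{0:I}$.

If $I\supset I_0$, then $\varphi(G)\subset\Delta$, and $\xi\cdot\varphi_*G\leq0$ by nefness. For $I=I_0$, the image $\rho(\varphi(G))$ consists of the ordered divisors in $|K_C-q|$ and has dimension $g-1-j$. The general fibre of $\varphi(G)$ over it contains $\Mbar{0}{s+1}$ if $e=1$, and $\Mbar{0}{s}\times C$ if $e=0$. This variety has dimension $s-2$, and $-\Delta$ is nef and non-zero on it. So the inequality is strict for $I=I_0$.

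If $I\not\supset I_0$, then some point of $I_0\setminus I$ has weight at least $2k$. The weights outside $I$ are positive and those in $I$ have non-negative sum. Hence $I$ contains at least $2-e$ points of weight $k$. Since $I$ also meets $I_0$, the divisor $\rho+q$ is non-reduced at every point of $\varphi(G)\cap\Delta$.

For general $q$, the only special linear system $|D|$ with $kD\sim k(K_C-q)$ is $|K_C-q|$. Otherwise the locus of effective classes of degree $j$, and hence the theta divisor, would be invariant under a non-zero translation. For a general $D\in|K_C-q|$ the divisor $D+q$ is reduced. Therefore $(*)$ applies to $\varphi(G)$, and $\xi\cdot\varphi_*G=0$.

\emph{Step 3.} The fibres of $W\to\MM_g$ have dimension $j$, so $F\theta'^{j+1}$ vanishes on $Z$ and on each $\varphi(E_i)$. By \eqref{eq:DR}, Step 1 applies to the current $\varphi_*\beta^g$. Thus
\[
\zeta\cdot\varphi_*Z_1=-\zeta\cdot\varphi_*E>0.
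\]
In particular $Z$ has codimension $g-j$ and $\zeta\cdot Z>0$.

Now let $T\equiv Z$ be closed and positive. Write $T=c[Z]+E'+T'$, where $E'$ is an effective combination of the $\varphi_*E_i$ and $T'$ has no mass on $f^{-1}(W)$. Step 1 gives $\zeta\cdot T'=0$, and Step 2 gives $\zeta\cdot E'\leq0$. Hence $c>0$, and Lemma~\ref{lem:strong} completes the proof.
\end{proof}

\section{Strata that are not rigid}

We use two results on the twisted double ramification cycle. For fixed $g$ and $n$, its class is a polynomial in $k$ and the $m_i$. This is due to Pixton; see \cite[Theorem 5.1]{Sp}, and \cite{BHPSS} for the identification with Pixton's formula.

If some $m_i$ is negative or not divisible by $k$, the same class is also a sum over simple star graphs $\Gamma$ \cite[Theorem 1.1]{HS}. Each edge $e$ carries a twist $ka_e$ with $a_e$ a positive integer. The central vertex carries the closure of a stratum of $k$-differentials, with orders $-k(a_e+1)$ at the nodes. The other vertices carry closures of strata of holomorphic one-forms, with orders $m_i/k$ at the marked points and $a_e-1$ at the nodes. The coefficient of such a term is $k^{b_1(\Gamma)}\prod a_e/|\mathrm{Aut}\,\Gamma|$. The graph with one vertex contributes $\overline{\PPP}{}^k(\mu)$.

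\begin{proof}[Proof of Theorem~\ref{thm:false}]
Replace $(k,\mu)$ by $(Nk,N\mu)$ in this formula. The graphs, the integers $a_e$ and the strata at the outer vertices do not change. The data at the central vertex are multiplied by $N$. Induction on $2g-2+n$ therefore shows that the class of $\overline{\PPP}{}^{Nk}(N\mu)$ is a polynomial $\sum_{i=0}^rN^iB_i$ in $N$.

This class equals $\sum_{M\mid N}[Z_M]$. By M\"obius inversion,
\[
[Z_N]=\sum_{i=1}^rJ_i(N)B_i\quad\text{for }N>1,\qquad J_i(N)=N^i\prod_{l\mid N,\ l\text{ prime}}(1-l^{-i}).
\]
Put $J(N)=(J_1(N),\dots,J_r(N))\in\RR^r$.

By the prime number theorem, we can choose for each large prime $p$ an odd prime $q\neq p$ such that $2^rq/p\to1$ as $p\to\infty$. Divide the $i$th coordinate by $p^i$. Then $J(p)$ tends to $(1,\dots,1)$, and for $0\leq a\leq r$ the vector $J(2^aq)$ tends to
\[
u_a=\big(2^{-ri}J_i(2^a)\big)_{1\leq i\leq r}.
\]
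We have $u_0+\dots+u_a=(2^{(a-r)i})_i$. So the $u_a$ span $\RR^r$, by the Vandermonde determinant, and their sum is $(1,\dots,1)$. Hence $(1,\dots,1)$ lies in the interior of the cone they generate.

It follows that for large $p$ the vector $J(p)$ is a positive combination of the vectors $J(2^aq)$. So $[Z_p]$ is a positive combination of the classes $[Z_{2^aq}]$. The variety $Z_p$ is the closure of the primitive component of $\PPP^{pk}(p\mu)$, and it is different from every $Z_{2^aq}$. Therefore it is not rigid.
\end{proof}

\end{document}
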